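\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EG}[THM]{Example}
\numberwithin{equation}{section}

\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Phase structure of degree-constrained subgraphs]
{Freezing and the phase structure of spanning subgraphs with degree constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monomer-dimer model has a unique Gibbs measure on every graph of bounded
degree. For spanning subgraphs with all degrees between $f$ and $g$, uniqueness
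depends on the graph. We determine exactly when it holds, for every
vertex-transitive graph, all $f<g$, and all log-concave vertex activities. The
only obstruction is a frozen subgraph, which is a combinatorial object
independent of the weights. In its absence, the influence of the boundary decays
exponentially. In particular this is so on every periodic vertex-transitive
lattice, in every dimension. The underlying theorem holds on any graph of bounded
degree on which violated constraints can be repaired locally. It also gives
thermodynamic limits, deterministic approximation schemes on planar graphs, and
exponential mixing for dimers when monomers are permitted only on a sparse set of
sites.
\end{abstract}

\maketitle

\section{Introduction.}

Heilmann and Lieb \cite{HL} proved that random matchings have no phase
transition. This holds in two senses: the free energy is analytic, and the Gibbs
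measure is unique (see van den Berg \cite{vdB}). Wagner \cite{Wa} extended the
first statement to a large family of models in which a spanning subgraph is
weighted according to its degrees. Among them are the \emph{$(f,g)$-factors}, the
subgraphs with all degrees between $f$ and $g$, when $g\leq f+3$. His criteria
involve only the degree of the underlying graph $\Gamma$. He asked for an
investigation of the phase structure of such models, and for results that take the
structure of $\Gamma$ into account.

We answer this for the second notion of phase transition, for all $f<g$ and all
log-concave activities. Let $\Gamma$ be vertex-transitive of degree $d$. A
\emph{frozen pair} consists of disjoint nonempty sets of vertices $A$ and $B$,
with an orientation of the edges between them in which every vertex of $A$ has
outdegree at least $g$ and every vertex of $B$ has outdegree at least $d-f$.
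Theorem 5.2 states that the Gibbs measure is unique if and only if there is no
frozen pair, and that in this case mixing is exponential. Thus, as for matchings,
uniqueness cannot be lost by changing the temperature. It can be lost by changing
the graph.

For one-sided constraints ($f=0$, or by complementation $g=d$) much is known.
Salez \cite{Sa} treated locally tree-like graphs. Chen and Gu \cite{CG} proved
rapid mixing by a recursive coupling, which has since led to deterministic
counting \cite{HLQZ} and to zero-free regions \cite{SS}. The coupling follows a
trail of disagreements, and relies on the trail having a definite chance to stop
at each step, whatever has been revealed. For two-sided constraints this fails.
After some edges are fixed, what remains can be a perfect matching problem with
long-range correlations.

We get around this by revealing noisy values of the degrees. This excludes no
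subgraph, but turns the model into one of matchings. We then bound the expected
length of an alternating path by a Cauchy--Schwarz argument, in place of a bound
at each step. Several ingredients are borrowed. Besides the coupling of \cite{CG},
we use a variant of Tutte's reduction of factors to matchings \cite{Tu}, and the
sums of squares over paths from the Christoffel--Darboux identities of \cite{HL}.
Conditioning on noisy observations is in the spirit of localization schemes
\cite{CE}, and averaging over shells to halve an influence is as in \cite{CFGZZ}.
For freezing as an obstruction to uniqueness in other models, see Brightwell and
Winkler \cite{BW}.

The rest of this section fixes the setting. Section 2 collects three facts about
log-concave activities. In Section 3 we prove that local repair implies
exponential mixing, and in Section 4 we verify this hypothesis in examples.
Section 5 contains the characterization for vertex-transitive graphs.\\

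Let $\Gamma=(V,E)$ be a finite or countable simple graph with degrees at most
$\Delta$, where $\Delta\geq2$. For $X\subseteq V$, let $E(X)$ be the set of edges
with both ends in $X$, and let $V_r(X)$ be the set of vertices within distance $r$
of $X$. A nonnegative sequence is \emph{log-concave} if
$u_k^2\geq u_{k-1}u_{k+1}$ for all $k$ and its support is an interval.

A \emph{model} on $\Gamma$ assigns a weight $\lambda_e$ to each edge, and to each
vertex $v$ a log-concave sequence of \emph{activities} $u^{(v)}_k$
($0\leq k\leq\deg(\Gamma,v)$). The support of this sequence is the \emph{window}
$[f(v),g(v)]$. We assume that all edge weights and all nonzero activities lie in
$[1/L,L]$, for some constant $L$. For finite $U\subseteq V$ and $\xi\subseteq E$,
let $\mu_U^\xi$ be the probability measure on the sets $H\subseteq E$ agreeing
with $\xi$ outside $E(U)$ that is proportional to
\begin{equation}
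\prod_{e\in H\cap E(U)}\lambda_e\ \prod_{v\in U}u^{(v)}_{\deg(H,v)}.
\end{equation}
It is defined when these weights are not all zero, and then $\xi$ is
\emph{admissible}. A \emph{Gibbs measure} is a probability measure on
$(f,g)$-factors whose conditional law, given that the factor agrees with $\xi$
outside $E(U)$, is almost surely $\mu_U^\xi$, for every finite $U$. If $\xi$ is an
$(f,g)$-factor, then every limit point of $\mu_U^\xi$ as $U$ increases to $V$ is a
Gibbs measure.

Let $I_v(k)$ be the smallest interval containing $k$ and the window of $v$. An
arbitrary set $H\subseteq E$ has a \emph{violation} at $v$ if $\deg(H,v)$ is
outside the window. A \emph{repair} of this violation is a set $H'$, with
$H\sd H'$ finite, such that
\begin{equation}
\deg(H',v)\neq\deg(H,v),\qquad \deg(H',w)\in I_w(\deg(H,w))\ \ \text{for all }w.
\end{equation}
So the violation at $v$ gets smaller and no violation gets larger. The model is
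\emph{$R$-repairable} if every violation of every $H$, at any vertex $v$, has a
repair with $H\sd H'\subseteq E(V_R(v))$. This depends only on $\Gamma$ and the
windows.

\section{Log-concave activities.}

A \emph{system} is a finite simple graph $G$ with degrees at most $\Delta$, edge
weights in $(0,L]$, and arbitrary log-concave activities, such that the weights
$$\omega(H)=\blam^H\prod_v u^{(v)}_{\deg(H,v)},\qquad
\blam^H=\prod_{e\in H}\lambda_e,$$
are not all zero. It defines a probability measure $\mu$ proportional to $\omega$,
and we write $\mu\Phi$ for the expectation of $\Phi$. The system is
\emph{positive} if all its activities are. Every nonzero log-concave sequence is a
limit of positive ones, obtained by attaching geometric tails. Conditioning on the
state of an edge $e$ gives a system on $G-e$.

A \emph{pair with source $s$} consists of two systems $\mu,\mu'$ that coincide
except at the vertex $s$. There the activities are $(u_0,\ldots,u_d)$ and
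$(u_1,\ldots,u_{d+1})$, respectively, for a single log-concave sequence
$(u_0,\ldots,u_{d+1})$. Hypotheses on the activities of a pair at $s$ refer to
this longer sequence.

The first lemma is the coupling of Chen and Gu \cite{CG}. Its consequence for
degree vectors is made explicit in \cite{CCZ}. We write $\one_s$ for the indicator
vector of $s$.

\begin{LMA}[Chen--Gu]
For a pair with source $s$, there is a coupling of $H\sim\mu$ and $H'\sim\mu'$ in
which always $\|\deg(H)-\deg(H')-\one_s\|_1=1$.
\end{LMA}
\begin{proof}
By taking limits we may assume that the pair is positive. We use induction on the
number of edges. If $s$ is isolated, take $H=H'$. Otherwise, $\mu'$ is obtained by
reweighting $\mu$ with $u_{k+1}/u_k$, a nonincreasing function of the degree $k$
of $s$. The expected degree of $s$ does not increase, so some edge $e=sv$ is no
more likely under $\mu'$ than under $\mu$. Couple its states so that
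$e\notin H'\smallsetminus H$.

If the states agree, the conditioned systems form a pair on $G-e$ with source $s$.
If $e\in H\smallsetminus H'$, they have the same activities at $s$, and in the
reverse order they form a pair with source $v$. In that case
$$\deg(H)-\deg(H')-\one_s=-\big(\deg(H')-\deg(H-e)-\one_v\big).$$
Either way, the induction hypothesis completes the coupling.
\end{proof}

Call a positive sequence \emph{steep} if $u_k^2\geq4u_{k-1}u_{k+1}$ at every
interior index. Let $e_k$ denote the $k$-th elementary symmetric function.

\begin{LMA}
If $(u_0,\ldots,u_d)$ is steep, then there are positive numbers
$c,x_1,\ldots,x_d$ such that $u_k=c\,(d-k)!\,e_k(x_1,\ldots,x_d)$ for all $k$.
\end{LMA}
\begin{proof}
The numbers $b_k=u_k/(d-k)!$ are positive and satisfy $b_k^2>4b_{k-1}b_{k+1}$. By
a theorem of Hutchinson \cite{Hu} (see also Kurtz \cite{Ku}), these inequalities
imply that $\sum b_kz^k$ has only real zeros. The zeros are negative, so the
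polynomial has the form $c\prod_i(1+x_iz)$.
\end{proof}

For $t,k\in\{0,\ldots,\Delta+1\}$, define a probability distribution in $t$ by
\begin{equation}
\kappa(t|k)=4^{-(t-k)^2}/\Theta_k,\qquad \Theta_k=\sum_{t=0}^{\Delta+1}4^{-(t-k)^2}.
\end{equation}

\begin{LMA}
If $(u_k)$ is positive and log-concave, then $(u_k\,\kappa(t|k))_k$ is steep for
every $t$.
\end{LMA}
\begin{proof}
Since $1\leq\Theta_k\leq2$, we have
$$\frac{\kappa(t|k)^2}{\kappa(t|k-1)\,\kappa(t|k+1)}
=\frac{16\,\Theta_{k-1}\Theta_{k+1}}{\Theta_k^2}\geq4.\qedhere$$
\end{proof}

\section{The main result.}

Fix $\Delta$, $L$ and $R$. A vertex $v$ of a positive system is \emph{$K$-sound}
if, for every $H$ and every $k=\deg(H,v)\pm1$ with $0\leq k\leq\deg(G,v)$, there
is an $H'$ such that
\begin{equation}
H\sd H'\subseteq E(V_R(v))\qquad\text{and}\qquad
\omega(H)\,\frac{u^{(v)}_k}{u^{(v)}_{\deg(H,v)}}\leq K\,\omega(H').
\end{equation}
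This involves only the vertices of $V_R(v)$ and the edges incident with them.

A \emph{height function} is an integer function $h$ on the vertices that changes
by at most one along each edge. An \emph{$r$-observable} is a function of the
degrees at the vertices of height at least $r$, which changes by at most one when
one of these degrees changes by one. Fix $K$, and for $r\geq1$ let
\begin{equation}
a(r)=\sup|\mu\Phi-\mu'\Phi|.
\end{equation}
The supremum is over all positive pairs, height functions and $r$-observables
$\Phi$ such that the source has height at most $0$ and every vertex with $R<h<r$
is $K$-sound. The function $a$ is nonincreasing, and $a(r)\leq1$ by Lemma 2.1.

Soundness at heights above $R$ does not involve the activities at heights at most
$0$. By continuity, the bound $a(r)$ therefore remains valid when some of those
activities are zero.

\begin{LMA}
For each $K'$ there is a constant $C=C(\Delta,L,R,K')$ with the following
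property. Let $0\leq j\leq m+1<r$, and consider a positive pair with a source of
height at most $j$. Assume that\\
$\bullet$\ the activities are steep on $W=\{v:\ h(v)\leq m\}$,\\
$\bullet$\ every vertex with $j+R<h<m-R$ is $K'$-sound, and\\
$\bullet$\ every vertex with $m+1+R<h<r$ is $K$-sound.\\
Then every $r$-observable $\Phi$ satisfies
$$|\mu\Phi-\mu'\Phi|\leq\frac{C}{m-j+2}\;a(r-m-1).$$
\end{LMA}
\begin{proof}
Subtracting $m+1$ from all heights shows that the left side is at most
$a(r-m-1)$. So we may assume that $m-j\geq4R+6$, and then the source $s$ is in
$W$. The constants $C_1,C_2,\ldots$ below depend only on $\Delta,L,R,K'$.

\emph{Matchings.} We build a graph $\widehat G$, whose vertices we call nodes.
Replace each $v\in W$, of degree $d$, by a \emph{gadget}: a complete bipartite
graph with $d$ \emph{outer} nodes, one for each edge at $v$, and $d$ \emph{inner}
nodes, carrying the numbers $x_i$ of Lemma 2.2. At $s$ use $d+1$ nodes of each
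kind, and call the extra outer node $o$. Rescale the activities so that $c=1$ in
Lemma 2.2. For each edge in $E(W)$, join its two outer nodes by a \emph{link}. The
outer node of an edge that leaves $W$ is an \emph{exit}.

For a set $Y$ of nodes, a \emph{$Y$-configuration} consists of a spanning subgraph
of $G-W$ and a matching of $\widehat G-Y$ that covers all outer nodes outside $Y$,
except possibly exits. It determines a subgraph $H$ of $G$. This consists of the
given subgraph of $G-W$, the edges whose links are in the matching, and the edges
whose exits are uncovered and outside $Y$. The weight of the configuration is
$$\blam^H\prod_{v\notin W}u^{(v)}_{\deg(H,v)}\ \prod_i x_i,$$
where $i$ runs over the uncovered inner nodes outside $Y$. Let $Z(Y)$ be the total
weight of all $Y$-configurations.

In a gadget with $d$ nodes of each kind, the ways to match $d-k$ specified outer
nodes to inner nodes have total weight $(d-k)!\,e_k(x)=u_k$. Hence a random
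$\varnothing$-configuration $M$ yields $H\sim\mu$, and a random
$\{o\}$-configuration $M'$ yields $H'\sim\mu'$. Take these to be independent, and
put $Z=Z(\varnothing)$ and $Z'=Z(\{o\})$. In the symmetric difference of the two
matchings, the component of $o$ is a path $P$. Its other end is an inner node or
an exit.

\emph{Conditioning on the path.} Given $P=\gamma$, the parts of $M$ and $M'$ off
$\gamma$ are independent. If $\gamma$ ends at an inner node, they have the same
law, so $\Phi(H)$ and $\Phi(H')$ have the same conditional expectation.

Suppose that $\gamma$ ends at the exit of an edge $vv'$, where $h(v')=m+1$. This
edge is in exactly one of $H$ and $H'$. Delete from $G$ every edge that has an
outer node on $\gamma$. A gadget with $p$ outer and $q$ inner nodes off $\gamma$
now gives weight $(p-k)!\,e_{q-p+k}$ to degree $k$, where the symmetric function
is in the $q$ remaining variables. With $i=q-p+k$, this is zero for $i<0$ and
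otherwise equals $(q!/i!)\,e_i/\binom qi$. It is log-concave by Newton's
inequalities.

Thus the two conditional laws form, in some order, a pair with source $v'$. Its
activities can vanish only on $W$, and nothing has changed at the vertices above
height $m+1$. Subtracting $m+1$ from the heights and averaging over $\gamma$, we
obtain
\begin{equation}
|\mu\Phi-\mu'\Phi|\leq\PP(P\text{ ends at an exit})\;a(r-m-1).
\end{equation}

\emph{A sum of squares.} Call an outer node \emph{central} if its vertex $v$
satisfies $j+R<h(v)<m-R$. For a central node $p$, let
$$T_p=\sum_{\gamma}\blam^\gamma Z(\gamma)^2.$$
The sum is over the paths from $o$ to $p$ in $\widehat G$, and $\blam^\gamma$ is
the product of the edge weights of the links on $\gamma$. Let $Q_p$ be the set of
all nodes in the gadgets of $V_R(v)$. It contains neither $o$ nor an exit. We
claim that
\begin{equation}
T_p\leq C_1\,ZZ'\;\PP(P\text{ ends in }Q_p).
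\end{equation}

For each $\gamma$, classify the $\gamma$-configurations by their matching edges
that meet $Q_p$. There are at most $C_2$ classes. By the Cauchy--Schwarz
inequality, $Z(\gamma)^2$ is at most $C_2$ times the total weight of the ordered
couples $(J,J')$ of $\gamma$-configurations in the same class. Add the
odd-numbered edges of $\gamma$ to $J$, and the even-numbered edges to $J'$. The
results are a $\varnothing$-configuration and an $\{o\}$-configuration, except
that one of them is \emph{defective}: it leaves $p$ uncovered. Their joint weight
is $\blam^\gamma$ times that of $(J,J')$, and they determine $(\gamma,J,J')$.
Since $J$ and $J'$ are in the same class,
\begin{equation}
\text{every edge of the symmetric difference meeting }\gamma\cup Q_p
\text{ lies on }\gamma.
\end{equation}

Let $H_0$ be the subgraph determined by the defective configuration. The gadget of
$v$ is in one of the states counted by $u^{(v)}_k$, with $k=\deg(H_0,v)+1$. Let
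$H_1$ be the subgraph that (3.1) provides for $H_0$ and $k$. Change the links to
those of $H_1$, and put each gadget of $V_R(v)$ in its heaviest state compatible
with $H_1$. A gadget has boundedly many states, so this state carries a fraction
of the corresponding activity that is bounded below. Hence the result is a genuine
configuration, of weight at least $1/C_3$ times that of the defective one. Only
edges with both ends in $Q_p$ have changed, so each resulting couple arises at
most $C_4$ times.

By (3.5), the component of $o$ in the new symmetric difference lies in
$\gamma\cup Q_p$. Every node of $\gamma\smallsetminus Q_p$ other than $o$ still
has degree two in that symmetric difference. The component must therefore end in
$Q_p$. This proves (3.4).

\emph{Crossing the levels.} Let $pq$ be a link between central nodes, and let
$\gamma q$ be a path from $o$ whose last step is from $p$ to $q$. The couples
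$(M,M')$ for which $P$ begins with $\gamma q$ have total weight
$$\blam^{\gamma q}Z(\gamma)Z(\gamma q)\leq
L\,\blam^\gamma Z(\gamma)^2+\blam^{\gamma q}Z(\gamma q)^2.$$
So $P$ steps from $p$ to $q$ with probability at most $(LT_p+T_q)/ZZ'$. Each node
lies in boundedly many of the sets $Q_p$. Summing (3.4) therefore shows that the
expected number of links of $P$ between central nodes is at most $C_5$.

A path from $o$ to an exit passes from height at most $j$ to height $m$. It uses
at least $m-j-2R-2\geq(m-j+2)/2$ such links. Markov's inequality and (3.3) finish
the proof.
\end{proof}

The next step removes the hypothesis of steepness.

\begin{PROP}
There are $C,c>0$, depending only on $\Delta,L,R,K$, such that
$a(r)\leq C\e^{-cr}$ for all $r\geq1$.
\end{PROP}
\begin{proof}
Let $n\geq2$ and $r\geq n+2$, and take $\mu,\mu',\Phi$ as in (3.2). Couple $H$ and
$H'$ as in Lemma 2.1. The vectors $D=\deg(H)$ and $D'=\deg(H')+\one_s$ differ at a
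single random vertex $z$.

Fix $1\leq m\leq n$, and let $W=\{v:\ h(v)\leq m\}$. Independently for each
$v\in W$, draw $t_v$ from $\kappa(\cdot|D_v)$ and $t'_v$ from
$\kappa(\cdot|D'_v)$, taking $t_v=t'_v$ unless $v=z$. For any vector $t$, let
$(\mu_t,\mu'_t)$ be the pair obtained by multiplying $u^{(v)}_k$ by
$\kappa(t_v|k)$ for all $v\in W$. Then $\mu_t$ is the law of $H$ given $t$, and
$\mu'_{t'}$ is the law of $H'$ given $t'$. Therefore
\begin{equation}
\mu\Phi-\mu'\Phi=\EE\,[\mu_t\Phi-\mu'_t\Phi]+\EE\,[\mu'_t\Phi-\mu'_{t'}\Phi].
\end{equation}

The new activities are steep on $W$, by Lemma 2.3. Since $\kappa$ is bounded below
in terms of $\Delta$, the vertices with $R<h<r$ are $K'$-sound for some
$K'=K'(\Delta,R,K)$. Those above height $m+R$ remain $K$-sound. Put
$\bar a=a(r-n-1)$. Lemma 3.1 with $j=0$ bounds the first term of (3.6), in
absolute value, by $C\bar a/(m+2)$.

The second bracket vanishes unless $h(z)\leq m$. In that case $\mu'_t$ and
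$\mu'_{t'}$ differ only in the activities at $z$. Hence on $G-z$ they are mixtures
of the same systems, indexed by the states of the edges at $z$. Any two of these
systems are joined by a chain of at most $\Delta$ positive pairs whose sources are
neighbours of $z$. Put $h_z=\max\{h(z),0\}$. Lemma 3.1 applies to these pairs with
$j=h_z+1$, so the second bracket is at most $\Delta C\bar a/(m-h_z+1)$ in absolute
value.

The law of $z$ does not depend on $m$. Averaging (3.6) over $1\leq m\leq n$ gives
$$a(r)\leq(1+\Delta)\,C\;\frac{1+\log n}{n}\;a(r-n-1).$$
Choose $n$ so that the coefficient is at most $1/2$, and iterate, using $a\leq1$.
\end{proof}

Proposition 3.2 concerns a single system. To compare two boundary conditions, we
gradually switch off the activities on a sphere.

\begin{THM}
Consider an $R$-repairable model on $\Gamma$. There are $C,c>0$, depending only on
$\Delta,L,R$, with the following property. Let $X$ and $U$ be finite sets of
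vertices with $V_r(X)\subseteq U$, and let $\xi,\xi'$ be admissible. Then, for
every event $F$ determined by the edges in $E(X)$,
\begin{equation}
|\mu_U^\xi(F)-\mu_U^{\xi'}(F)|\leq C\,|X|\,\e^{-cr}.
\end{equation}
\end{THM}
\begin{proof}
Let $\rho=r-R-1$, which we may assume is positive. Let $h$ be the distance from
$X$, truncated at $r$. Put $\eps=L^{-2}(2\Delta)^{-\rho}$, and let
$0<\delta\leq\eps$. At each vertex with $h\leq\rho$, replace the zero activities by
$$u_k=u_g\,\eps^{k-g}\ \ (k>g),\qquad u_k=u_f\,\eps^{f-k}\ \ (k<f).$$
At the other vertices do the same with $\delta$ in place of $\eps$. These
sequences are positive and log-concave. For $0\leq\theta\leq1$, raise the
activities on the sphere $S=\{v:\ h(v)=\rho\}$ to the power $\theta$. With the
boundary condition $\xi$, this defines a positive system $\nu_\theta$ on
$(U,E(U))$. All the modified activities satisfy
\begin{equation}
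u^{(v)}_{k'}\geq L^{-2}u^{(v)}_k\qquad\text{whenever }k'\in I_v(k).
\end{equation}

Every vertex $v$ with $h(v)\leq\rho$ is $K$-sound, for some $K=K(\Delta,L,R)$. To
see this, take $H$ and $k$ as in (3.1). If $\deg(H,v)\in I_v(k)$, then $H'=H$ will
do, by (3.8). Otherwise $H$ has a violation at $v$, and $k$ is one step closer to
the window. Let $H'$ be a repair within $V_R(v)$. Then $\deg(H',v)\in I_v(k)$, and
(3.1) follows from (1.2), (3.8) and the bounds on the edge weights.

At $\theta=0$ the activities on $S$ are constant. The edges with an end of height
less than $\rho$ are then independent of the others, so $\nu_0(F)$ depends on
neither $\xi$ nor $\delta$.

At $\theta=1$, suppose that $H$ has a violation at $v$, where $h(v)\leq\rho$.
Taking $k$ one step closer to the window in (3.1) gives
$\omega(H)\leq K\eps\,\omega(H')$, and each $H'$ arises boundedly often. So the
probability of some violation at height at most $\rho$ is
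$O(\eps\,|V_\rho(X)|)=O(|X|\,2^{-\rho})$. Conditioned on there being none, $\nu_1$
tends to $\mu_U^\xi$ as $\delta\to0$.

In between,
$$\frac{d}{d\theta}\,\nu_\theta(F)=\operatorname{Cov}_{\nu_\theta}(1_F,\Psi),
\qquad\Psi(H)=\sum_{v\in S}\log u^{(v)}_{\deg(H,v)},$$
where $\Psi$ uses the activities at $\theta=1$. The function $\Psi/\log(1/\eps)$
is a $\rho$-observable. Conditioning on $H\cap E(X)$ gives a positive system on
the remaining edges. Changing the state of one edge of $E(X)$ shifts the
activities at its two ends. Making these shifts one at a time gives two pairs of
the kind in (3.2). Hence the conditional expectations of $\Psi$ differ by at most
$\Delta|X|\log(1/\eps)\,a(\rho)$, and this also bounds the absolute value of the
covariance.

Integrating over $\theta$ and letting $\delta\to0$, we find that
$$|\mu_U^\xi(F)-\nu_0(F)|=O\big(|X|\,(2^{-\rho}+\rho\,a(\rho))\big).$$
The same holds for $\xi'$, and Proposition 3.2 gives the result.
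\end{proof}

\begin{CORO}
An $R$-repairable model has exactly one Gibbs measure.
\end{CORO}
\begin{proof}
Starting from any $H$, remove the violations vertex by vertex and take a limit
point. This produces an $(f,g)$-factor, and hence a Gibbs measure. Every Gibbs
measure is a mixture of the measures $\mu_U^\xi$, so by (3.7) any two of them
agree on all local events.
\end{proof}

For a model on a finite graph $G$, let $Z(G)=\sum_H\omega(H)$ be its partition
function.

\begin{CORO}
Fix $\Delta,L,R$. For $R$-repairable models with rational weights on $n$-vertex
planar graphs, $Z(G)$ can be approximated within a factor $1+\eps$
deterministically, in time polynomial in the input size and $1/\eps$. On a class
of graphs of uniformly polynomial growth, quasi-polynomial time suffices.
\end{CORO}
\begin{proof}
Order the vertices as $v_1,\ldots,v_n$. Let $\mu_i$ be the model in which all
activities at $v_i,\ldots,v_n$ are replaced by ones. Enlarging windows preserves
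$R$-repairability. Telescoping gives
\begin{equation}
Z(G)=\prod_e(1+\lambda_e)\prod_{i=1}^np_i,\qquad
p_i=\mu_i\big[u^{(v_i)}_{\deg(H,v_i)}\big].
\end{equation}
At most $\Delta$ repairs, with respect to the original windows, bring the degree
of $v_i$ into its window. They change the weight in $\mu_i$ by a bounded factor,
and each result arises boundedly often. So $p_i$ is bounded below by a positive
constant.

By Theorem 3.3, $\log p_i$ changes by $O(\e^{-cr})$ if the activities outside
$V_r(v_i)$ are also replaced by ones. It suffices to take $r=O(\log(n/\eps))$. A
planar graph of radius $r+1$ has an efficiently computable tree decomposition of
width $O(r)$ \cite{Ep}. The truncated $p_i$ is then found by dynamic programming
with $(\Delta+1)^{O(r)}$ states. For polynomial growth, enumerate the subgraphs of
the ball.
\end{proof}

\section{Applications.}

To apply Theorem 3.3 we need to know what prevents a repair. Call $(H,A,B)$ a
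\emph{tight triple} if $A$ and $B$ are disjoint sets of vertices and\\
$\bullet$\ $\deg(H,v)\geq g(v)$ on $A$, and $\deg(H,v)\leq f(v)$ on $B$;\\
$\bullet$\ every edge of $H$ with one end in $A$ has its other end in $B$;\\
$\bullet$\ every edge outside $H$ with one end in $B$ has its other end in $A$.\\
The following is the usual alternating path argument of factor theory (compare
\cite{Lo}).

\begin{LMA}
Let $f\leq g$ be integer functions. Assume that $f<g$ everywhere, or that $\Gamma$
is bipartite. If a violation of $H$ at $v$ has no repair, then $v\in A\cup B$ for
some tight triple $(H,A,B)$. In the bipartite case $A$ and $B$ can be taken in
opposite colour classes.
\end{LMA}
\begin{proof}
By complementation we may assume that $\deg(H,v)>g(v)$. Consider the paths from
$v$ whose edges lie alternately in and outside $H$, beginning in $H$. Let $A$ and
$B$ be the sets of ends of those of even and odd length, so that $v\in A$.
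Switching the edges of a nontrivial such path is not a repair, and this gives the
degree inequalities. Under either hypothesis it follows that $A$ and $B$ are
disjoint.

Let $P$ be an even path ending at $a$, and let $ab\in H$. Then $b\in B$, unless
$b$ lies on $P$ at an even position. That is impossible in a bipartite graph. If
$f<g$ it is also impossible, since switching $P$ together with $ab$ would lower
the degrees of $v$ and $b$ by one each (that of $v$ by two, if $b=v$), and this is
a repair. The argument for an edge outside $H$ at the end of an odd path is the
same, with the degree of its other end raised by one.
\end{proof}

Suppose that a class of models is closed under local limits of rooted graphs with
their windows, and that every violation in the class has a repair. Then the class
is $R$-repairable for a single $R$. Otherwise, take a local limit of violations
requiring larger and larger radii. A repair of the limit would serve for
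infinitely many terms of the sequence, a contradiction.

\begin{EG}[Strict feasibility]
Fix $\delta>0$ and a function $b$ with $b(n)^{1/n}\to1$. Consider the graphs in
which every ball of radius $n$ has at most $b(n)$ vertices, with windows for which
some $x\in[0,1]^E$ satisfies
$$f(v)+\delta\leq\sum_{e\ni v}x_e\leq g(v)-\delta\qquad\text{for all }v.$$
These models are $R$-repairable for some $R=R(\Delta,\delta,b)$.

Indeed, suppose that $(H,A,B)$ is a tight triple with $v\in S=A\cup B$. Put
$S_n=S\cap V_n(v)$ and $z_e=1_H(e)-x_e$, and consider
\begin{equation}
\sum_{a\in A\cap S_n}\ \sum_{e\ni a}z_e\ -\sum_{w\in B\cap S_n}\ \sum_{e\ni w}z_e.
\end{equation}
Each vertex contributes at least $\delta$. A positive term comes only from an edge
between $A$ and $B$, and it is cancelled if both ends are in $S_n$. Therefore
$\delta|S_n|\leq\Delta|S_{n+1}\smallsetminus S_n|$, which forces exponential
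growth. Lemma 4.1 and the remark after it complete the argument.

For instance, Corollary 3.5 applies to all finite subgraphs $G$ of the square or
triangular lattice, with any windows satisfying $f(v)<\deg(G,v)/2<g(v)$.
\end{EG}

\begin{EG}[Sparse monomers]
Let $O\subseteq\ZZ^D$ be invariant under a sublattice of finite index, and assume
that it meets both colour classes. Consider the matchings that cover every vertex
outside $O$. Thus the window is $[0,1]$ on $O$ and $[1,1]$ elsewhere. This model
is $R$-repairable for some $R$, however sparse $O$ is.

To see this, take a tight triple from Lemma 4.1 and use (4.1) with $x_e=1/(2D)$.
Every vertex contributes at least $0$, and those of $B\cap O$ contribute $1$. Each
edge from $S_n$ to the complement of $S$ gives a term of at most $-1/(2D)$. So the
number of these edges, plus $|B\cap O\cap S_n|$, is
$O(|S_{n+1}\smallsetminus S_n|)$. For a suitable constant $\ell$, every vertex of
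$S_{n-\ell}$ has a path of length at most $\ell$ to a site of $O$ in the colour
class of $B$. This path either leaves $S$ or ends in $B\cap O$. Hence
$|S_{n+1}|\geq(1+c)|S_{n-\ell}|$ for some $c>0$, which is impossible in $\ZZ^D$.

The model therefore has a unique Gibbs measure and satisfies (3.7). By contrast,
with no monomers there is a continuum of Gibbs measures on $\ZZ^2$, with
polynomially decaying correlations \cite{KOS}.
\end{EG}

\section{Phase structure on transitive graphs.}

From now on $\Gamma$ is infinite, connected and vertex-transitive, of degree $d$.
All edges have the same weight, and all vertices have the same log-concave
activities, with window $[f,g]$ where $0\leq f<g\leq d$.

Frozen pairs are the same as nonempty tight triples. Given a triple, direct the
edges between $A$ and $B$ towards $B$ if they are in $H$, and towards $A$
otherwise. Conversely, given a frozen pair, let $H$ consist of the edges directed
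from $A$ to $B$, together with all edges joining $B$ to $V\smallsetminus A$.

In a frozen pair the indegrees are at most $d-g$ on $A$ and at most $f$ on $B$.
Let $A_n$ and $B_n$ be the parts of $A$ and $B$ within distance $n$ of a fixed
vertex. Counting edges gives
\begin{equation}
g\,|A_n|\leq f\,|B_{n+1}|,\qquad(d-f)\,|B_n|\leq(d-g)\,|A_{n+1}|.
\end{equation}
In particular a frozen pair is infinite, and none exists if $f=0$ or $g=d$.

\begin{LMA}
For every tight triple $(H,A,B)$, there is a tight triple $(H^*,A^*,B^*)$ with
$A\subseteq A^*$ and $B\subseteq B^*$ in which $H^*$ is an $(f,g)$-factor.
\end{LMA}
\begin{proof}
We show how to reduce a violation at any vertex $v$, while increasing no
violation, keeping the triple tight, and not shrinking $A$ or $B$. All the
conditions are local, so the result follows by treating the vertices in turn and
taking a limit point. By complementation, assume that $\deg(H,v)>g$. Then
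$v\notin B$.

Suppose that $v\in A$. The vertices reachable from $v$ in the orientation above
form a frozen pair, so there are infinitely many of them. By K\"onig's lemma there
is an infinite directed path from $v$. Switching its edges lowers the degree of
$v$ by one, changes no other degree, and keeps the triple tight.

Suppose that $v\notin A$. Apply Lemma 4.1 to $\Gamma-(A\cup B)$, with each window
shifted to account for the edges of $H$ leading into $A\cup B$. A repair in this
graph does what is required. Otherwise we obtain sets $A',B'$ that are tight in
this graph, with $v\in A'$. No edge of $H$ joins $A'$ to $A$, and no edge outside
$H$ joins $B'$ to $B$. Hence $(H,A\cup A',B\cup B')$ is tight, and the previous
case applies.
\end{proof}

\begin{THM}
The following are equivalent.\\
\textup{(a)}\ There is exactly one Gibbs measure.\\
\textup{(b)}\ The exponential bound \textup{(3.7)} holds, for some $C,c>0$.\\
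\textup{(c)}\ The model is $R$-repairable, for some $R$.\\
\textup{(d)}\ The graph $\Gamma$ contains no frozen pair.
\end{THM}
\begin{proof}
Lemma 4.1 and the remark after it show that (d) implies (c). Theorem 3.3 shows
that (c) implies (b). Lemma 5.1 with $A=B=\varnothing$ provides an $(f,g)$-factor,
and hence a Gibbs measure, so (b) implies (a).

Finally, suppose that there is a frozen pair. By Lemma 5.1 there is a tight triple
$(H,A,B)$ in which $A$ and $B$ are nonempty and $H$ is an $(f,g)$-factor. Its
degrees are exactly $g$ on $A$ and $f$ on $B$. Let $H'$ be an $(f,g)$-factor with
$H\sd H'$ finite, and consider
$$\sum_{a\in A}\big(\deg(H',a)-g\big)+\sum_{b\in B}\big(f-\deg(H',b)\big).$$
By tightness, each edge added to or removed from $H$ makes a nonnegative
contribution to this sum. But no summand is positive, so every summand is zero.

A limit point of the measures $\mu_U^H$ is thus a Gibbs measure in which, almost
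surely, the degrees are $g$ on $A$ and $f$ on $B$. An automorphism taking a vertex
of $A$ to a vertex of $B$ transforms it into a different Gibbs measure. So (a)
implies (d).
\end{proof}

\begin{EG}[Slow growth]
Assume that $0<f<g<d$. By (5.1), the conditions of Theorem 5.2 hold whenever
\begin{equation}
\lim_{n\to\infty}|V_n(v)|^{1/n}<\sqrt{\frac{g\,(d-f)}{f\,(d-g)}}.
\end{equation}
The right side exceeds $1$. On a vertex-transitive graph of subexponential growth,
such as $\ZZ^D$ or the triangular, hexagonal or kagome lattice, there is therefore
a unique Gibbs measure with exponential mixing. This holds for all $f<g$ and all
weights.
\end{EG}

\begin{EG}[Trees]
On the $d$-regular tree, let $A$ and $B$ be the colour classes, and direct all
edges away from a fixed end. Every outdegree is $d-1$. Hence the Gibbs measure is
unique if and only if $f=0$ or $g=d$. For $0<f<g<d$ and $g\leq f+3$, Wagner's
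zero-free sector \cite{Wa} is valid on all finite $d$-regular graphs, and yet
uniqueness fails on the tree.
\end{EG}

\begin{EG}[No empty or full vertex]
Let $d\geq3$, $f=1$ and $g=d-1$, so that the right side of (5.2) is $d-1$. If
$\Gamma$ has a cycle of length $\ell$, then every vertex lies on one. At least one
of the $(d-1)^\ell$ nonbacktracking extensions of a geodesic by $\ell$ steps then
fails to be a geodesic, so (5.2) holds. Among all infinite connected
vertex-transitive graphs of degree $d$, the tree is thus the only one on which
this model has more than one Gibbs measure.
\end{EG}

In \cite{Wa} the existence of the limiting free energy is a hypothesis. In the
absence of a frozen pair it can be proved.

\begin{CORO}
Assume that $\Gamma$ has no frozen pair. Let $(G_n)$ be finite graphs such that,
for each $r$ and all large $n$, every rooted ball of radius $r$ in $G_n$ is
isomorphic to the one in $\Gamma$. Then $|V(G_n)|^{-1}\log Z(G_n)$ converges to a
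finite limit, which does not depend on the sequence.
\end{CORO}
\begin{proof}
For large $n$ the model on $G_n$ is $R$-repairable. Take logarithms in (3.9) and
average over all orderings of the vertices. Truncating each $p_i$ at radius $r$,
as in that proof, changes the result by $O(\e^{-cr})$ per vertex. For large $n$,
the average logarithm of the truncated factor at any vertex depends only on $r$,
$\Gamma$ and the weights. Let $n$ and then $r$ tend to infinity.
\end{proof}

Two cases lie outside Theorem 5.2. One is $f=g$, which includes perfect matchings.
The other is that of activities that are not log-concave, which includes the
even-subgraph form of the Ising model. Wagner asked in particular how to tell the
cubic lattice from the triangular one. By Example 5.3, any difference between them
in the uniqueness of Gibbs measures must come from one of these two cases. We also
do not know whether local repair implies a zero-free complex neighbourhood of all
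the activities, the forbidden ones included. That would be a natural route to
extending the polynomial-time part of Corollary 3.5 beyond planar graphs.

\begin{thebibliography}{99}

\bibitem{vdB} J. van den Berg, \emph{On the absence of phase transition in the
monomer-dimer model}, in: Perplexing Problems in Probability, Birkh\"auser, 1999,
185--195.

\bibitem{BW} G.R. Brightwell and P. Winkler, \emph{Gibbs measures and dismantlable
graphs}, J. Combin. Theory Ser. B \textbf{78} (2000), 141--166.

\bibitem{CCZ} X. Chen, Z. Chen, and X. Zhang, \emph{Degree-free spectral
independence for log-concave Holant measures}, arXiv:2609.18835.

\bibitem{CFGZZ} X. Chen, W. Feng, H. Guo, X. Zhang, and Z. Zou,
\emph{Deterministic counting from coupling independence}, arXiv:2410.23225.

\bibitem{CE} Y. Chen and R. Eldan, \emph{Localization schemes: a framework for
proving mixing bounds for Markov chains}, Proc. FOCS 2022.

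\bibitem{CG} Z. Chen and Y. Gu, \emph{Fast sampling of $b$-matchings and $b$-edge
covers}, Proc. SODA 2024; arXiv:2304.14289.

\bibitem{Ep} D. Eppstein, \emph{Subgraph isomorphism in planar graphs and related
problems}, J. Graph Algorithms Appl. \textbf{3} (1999), no. 3, 1--27.

\bibitem{HLQZ} K. He, Z. Li, G. Qiu, and C. Zhang, \emph{FPTAS for Holant problems
with log-concave signatures}, arXiv:2407.04989.

\bibitem{HL} O.J. Heilmann and E.H. Lieb, \emph{Theory of monomer-dimer systems},
Comm. Math. Phys. \textbf{25} (1972), 190--232.

\bibitem{Hu} J.I. Hutchinson, \emph{On a remarkable class of entire functions},
Trans. Amer. Math. Soc. \textbf{25} (1923), 325--332.

\bibitem{KOS} R. Kenyon, A. Okounkov, and S. Sheffield, \emph{Dimers and amoebae},
Ann. of Math. \textbf{163} (2006), 1019--1056.

\bibitem{Ku} D.C. Kurtz, \emph{A sufficient condition for all the roots of a
polynomial to be real}, Amer. Math. Monthly \textbf{99} (1992), 259--263.

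\bibitem{Lo} L. Lov\'asz, \emph{Subgraphs with prescribed valencies}, J. Combin.
Theory \textbf{8} (1970), 391--416.

\bibitem{Sa} J. Salez, \emph{The cavity method for counting spanning subgraphs
subject to local constraints}, arXiv:1103.3281.

\bibitem{SS} S. Shao and K. Shi, \emph{Coupling independence implies
zero-freeness}, arXiv:2610.12456.

\bibitem{Tu} W.T. Tutte, \emph{A short proof of the factor theorem for finite
graphs}, Canad. J. Math. \textbf{6} (1954), 347--352.

\bibitem{Wa} D.G. Wagner, \emph{Weighted enumeration of spanning subgraphs with
degree constraints}, J. Combin. Theory Ser. B \textbf{99} (2009), 347--357.

\end{thebibliography}

\end{document}
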